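\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uh}{\upharpoonright}
\newcommand{\dg}[1]{\mathbf{#1}}

\begin{document}
\title[Integer-valued randomness and domination]{Integer-valued randomness and domination in the computably enumerable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real is integer-valued random if no computable strategy that bets whole dollars can win unboundedly on its bits. We characterize the computably enumerable degrees that contain such a real by a domination property. The same degrees arise for all sets of wagers with a minimum bet, and for partial as well as total strategies. In particular, a c.e.\ degree that contains an integer-valued random also contains a partial integer-valued random. This answers a question of Barmpalias, Downey and McInerney. We also show that the upward closure of this class is the class of array noncomputable c.e.\ degrees, and that its largest upward closed subclass is the class of high c.e.\ degrees.
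\end{abstract}

\maketitle

\section{Introduction}

A gambler who may stake arbitrarily small sums can survive any run of bad luck. At a table with a minimum bet this is no longer so: with $k$ dollars in hand, she can afford at most $k$ consecutive losses. A casino that wants to defeat her therefore need not be right every time. It is enough that, now and then, it anticipates a long run of her bets. We show that in the computably enumerable degrees this remark, suitably formalized, describes exactly the computational power that such a casino needs.

\subsection{Martingales with restricted wagers}
A \emph{partial martingale} is a partial function $M:2^{<\omega}\to\mathbb{Q}^{\geq 0}$ such that, whenever $M(\sigma 0)$ or $M(\sigma 1)$ is defined, all of $M(\sigma)$, $M(\sigma0)$, $M(\sigma1)$ are defined and
\[
2M(\sigma)=M(\sigma0)+M(\sigma1).
\]
A \emph{martingale} is a partial martingale that is total. The \emph{wager} at $\sigma$ is $|M(\sigma0)-M(\sigma)|$, and $M$ \emph{bets} at $\sigma$ if the wager is not zero. We say that $M$ \emph{has a minimum bet} if its nonzero wagers are bounded away from $0$. It \emph{succeeds} on a real $X\in 2^\omega$ if it is defined on all prefixes of $X$ and is unbounded on them.

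\begin{defi}[Randomness for a set of wagers]
Let $V$ be a set of non-negative rationals that contains $0$ and some positive number. A real is [partial] $V$-valued random if no [partial] computable martingale with all wagers in $V$ succeeds on it.
\end{defi}

\noindent
The choice $V=\mathbb{Q}^{\geq0}$ gives [partial] computable randomness, and $V=\mathbb{N}$ gives [partial] \emph{integer-valued} randomness. As in \cite{BDM}, the choice $V=\{0,1\}$ is called \emph{single-valued} randomness, so a single-valued strategy is allowed to pass. General background can be found in \cite{DH,Soare}.

Integer-valued randomness was introduced by Bienvenu, Stephan and Teutsch \cite{BST}. For individual reals the choice of $V$ matters a great deal. Bounded integer wagers are weaker than arbitrary integer wagers \cite{BST}, and these in turn are weaker than arbitrary wagers of at least one dollar (Peretz \cite{Per}). On the other hand, Herbert \cite{Her} showed that the integer-valued notions all have the same lowness class, namely the computable sets.

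\subsection{Integer-valued randomness and the c.e.\ degrees}
Nies, Stephan and Terwijn \cite{NST} proved that a c.e.\ degree contains a computably random real if and only if it is high. Barmpalias, Downey and McInerney \cite{BDM} found a less tidy picture for integer wagers. Recall from \cite{DJS2} that $\dg a$ is \emph{array noncomputable} if for every $h\leq_{wtt}\emptyset'$ there is an $\dg a$-computable $g$ with $g(n)>h(n)$ for infinitely many $n$. The following results are from \cite{BDM}.
\begin{itemize}
\item[(A)] A c.e.\ degree computes an integer-valued random if and only if it is array noncomputable.
\item[(B)] A c.e.\ degree contains a left-c.e.\ (partial) integer-valued random if and only if it is high.
\item[(C)] Every degree that is c.e.\ in and above $\dg 0'$ is the jump of a c.e.\ degree that contains an integer-valued random.
\item[(D)] Some high$_2$ c.e.\ degree contains no integer-valued random.
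\item[(E)] Some $\Delta^0_2$ integer-valued random computes no partial integer-valued random.
\end{itemize}
These results leave open which c.e.\ degrees \emph{contain} an integer-valued random. The authors also asked whether a c.e.\ degree can contain an integer-valued random without containing a partial one.

\subsection{Our results, in context}
By Martin's theorem \cite{Martin}, a degree is high if and only if it computes a function that dominates all computable functions. Our characterization uses a weakening of this property. For functions $f,p$ write
\[
[f\leq p]=\{n\ |\ f(n)\leq p(n)\}.
\]
If $S=\{s_0<s_1<\cdots\}$ is infinite, the \emph{lower density of $T$ in $S$} is
\[
\liminf_k\ \frac{|T\cap\{s_0,\dots,s_{k-1}\}|}{k}.
\]
When this equals $1$ we say that $T$ \emph{has density $1$ in $S$}.

\begin{defi}[Densely high degrees]\label{de:dh}
A degree $\dg a$ is densely high if for every $\dg a$-computable function $g$ there is an $\dg a$-computable function $f$ with the following property: for every computable $p$ such that $[g\leq p]$ is infinite, $[f\leq p]$ has lower density $0$ in $[g\leq p]$.
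\end{defi}

\noindent
Every high degree is densely high, since a dominant $f$ makes $[f\leq p]$ finite. (Density versions of domination for partial functions are studied by Zhao \cite{Zhao}; we do not use them.)

\begin{thm}[C.e.\ degrees containing integer-valued randoms]\label{th:main}
The following are equivalent for a c.e.\ degree $\dg a$.
\begin{itemize}
\item[(i)] $\dg a$ contains a single-valued random.
\item[(ii)] $\dg a$ contains an integer-valued random.
\item[(iii)] $\dg a$ contains a partial integer-valued random.
\item[(iv)] $\dg a$ contains a real $Y$ such that every partial computable martingale that has a minimum bet and is defined along $Y$ bets only finitely often along $Y$.
\item[(v)] $\dg a$ is densely high.
\end{itemize}
\end{thm}

\noindent
The equivalence of (ii) and (iii) answers the question of \cite{BDM} negatively. The closest earlier result is (B), which gives the corresponding equivalence for left-c.e.\ reals, and so concerns only high degrees. Theorem \ref{th:main} is part of a dichotomy for all effective sets of wagers.

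\begin{thm}[Arbitrary sets of wagers]\label{th:wagers}
Let $V$ be a c.e.\ set of non-negative rationals that contains $0$ and some positive number. The c.e.\ degrees containing $V$-valued randoms are the same as those containing partial $V$-valued randoms. They are the densely high c.e.\ degrees if $\inf(V\setminus\{0\})>0$, and the high c.e.\ degrees otherwise.
\end{thm}

We then locate the class of Theorem \ref{th:main} among the c.e.\ degrees.

\begin{thm}[Degrees above a given degree]\label{th:above}
Let $\dg a$ be a c.e.\ degree.
\begin{itemize}
\item[(a)] Some c.e.\ degree $\dg b\geq\dg a$ with $\dg b'=\dg a'$ contains a partial integer-valued random.
\item[(b)] If $\dg a$ is not high, then some c.e.\ degree $\dg b\geq\dg a$ with $\dg b'=\dg a'$ contains no single-valued random.
\end{itemize}
\end{thm}

\begin{thm}[Degrees below a given degree]\label{th:below}
Every array noncomputable c.e.\ degree bounds a low c.e.\ degree that contains a partial integer-valued random.
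\end{thm}

\noindent
Theorem \ref{th:below} strengthens the existence half of (A), since the random real now has c.e.\ degree. Together with (A) and Theorem \ref{th:above}(b), it shows that the two known bounds on our class are the best possible among upward closed classes.

\begin{coro}[Highness and array noncomputability]\label{co:hull}
A c.e.\ degree is high if and only if every c.e.\ degree above it contains an integer-valued random. It is array noncomputable if and only if some c.e.\ degree below it contains an integer-valued random.
\end{coro}

Now let $\dg c$ be c.e.\ in and above $\dg 0'$. By the Sacks jump theorem, $\dg c$ is the jump of a c.e.\ degree. Applying parts (a) and (b) of Theorem \ref{th:above} in succession, and using (A), we get the following extension of (C) and (D).

\begin{coro}[Jump classes]\label{co:jump}
Let $\dg c$ be c.e.\ in and above $\dg 0'$. Some c.e.\ degree with jump $\dg c$ contains a partial integer-valued random. Unless $\dg c=\dg 0''$, some array noncomputable c.e.\ degree with jump $\dg c$ contains no integer-valued random.
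\end{coro}

\noindent
The proof of (D) in \cite{BDM} is a $\dg 0'''$ argument, whereas our proof of Theorem \ref{th:above}(b) needs no priority tree. The same theorem explains why a new notion is needed in Theorem \ref{th:main}.

\begin{coro}[Complexity of the class]\label{co:complex}
The class of c.e.\ degrees containing integer-valued randoms is not a finite Boolean combination of upward closed classes of c.e.\ degrees. Its index set is $\Sigma^0_5$-complete.
\end{coro}

Computable enumerability cannot be dropped from Theorem \ref{th:main}. By (E), the implication from (ii) to (iii) already fails in the $\Delta^0_2$ degrees. The implication from (iii) to (v) fails for a Martin-L\"of random of hyperimmune-free degree, as no hyperimmune-free degree is densely high (take $g=0$). Proposition \ref{pr:build} gives a sufficient condition for (iv) that applies to arbitrary sets, but we do not obtain a characterization outside the c.e.\ degrees. It remains open which $\Delta^0_2$ degrees contain, or compute, an integer-valued random.

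\section{Domination and integer-valued randomness}\label{se:dom}

In this section we prove Theorems \ref{th:main} and \ref{th:wagers}. Throughout the paper, a computation with use $u$ consults only oracle bits below $u$. If it converges within $s$ steps, then its output and use are less than $s$. The following notion links domination with betting.

\begin{defi}[Online functions]
A total function $p$ is online in a set $A$ if there is a partial computable function $\psi$ on strings such that $p(n)=\psi(A\uh n)$ for all $n$. The support of $p$ is $\{n\ |\ p(n)>0\}$. We say that $p$ paces $f$ if its support is infinite and $[f\leq p]$ has density $1$ in the support. The set $A$ is unpaced if some $f\leq_T A$ is paced by no function that is online in $A$.
\end{defi}

\noindent
Given $f$, we call a point $n$ of the support of $p$ a \emph{hit} if $f(n)\leq p(n)$, and a \emph{miss} otherwise.

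The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) of Theorem \ref{th:main} are immediate. In Sections \ref{su:one}--\ref{su:build} we show that (i) implies (v), that (v) makes every c.e.\ set in $\dg a$ unpaced, and that the degree of an unpaced set satisfies (iv). This proves the theorem, and it also shows that
\begin{equation}\label{eq:unpaced}
\text{a c.e.\ set is unpaced if and only if its degree satisfies (i)--(v).}
\end{equation}

\subsection{From single-valued randomness to domination}\label{su:one}
By the modulus lemma, a real $X$ of c.e.\ degree has a computable approximation $(X_s)$ with a modulus $\mu\leq_T X$. That is, $X_s\uh n=X\uh n$ for all $s\geq\mu(n)$. As in \cite{BDM}, we bet on the approximation. The point is that a correct guess about a long interval pays well, while an incorrect one costs at most a dollar.

\begin{lem}\label{le:one}
A c.e.\ degree that contains a single-valued random is densely high.
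\end{lem}

\begin{proof}
Let $X$ be single-valued random of c.e.\ degree, with $(X_s)$ and $\mu$ as above, and let $g=\Gamma^X$ be total. Define intervals $I_n=[\pi(n),\pi(n)+n]$ recursively, where $\pi(n)$ is the least $l$ beyond all earlier intervals such that $\Gamma^{X\uh l}(n)$ converges within $l$ steps. Put
\[
f(n)=\max\{g(n),\ \mu(\pi(n)+n+1)\},
\]
so that $f\leq_T X$. Suppose that $p$ is computable, $[g\leq p]$ is infinite, and $[f\leq p]$ has positive lower density in it.

The recursion defining the intervals can be run on any string $\sigma$ in place of $X$. It then decides whether $|\sigma|$ lies in some $I_n$, and if so it gives $n$ and a value for $g(n)$. So the following rule defines a total computable martingale with wagers in $\{0,1\}$. On an interval $I_n$ with $g(n)\leq p(n)$, bet one dollar on each successive bit of $X_{p(n)}$ until the first loss, provided a dollar is available. Make no other bets.

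Ignore the proviso for a moment. Along $X$, the net gain on $I_n$ is $n+1$ if $n\in[f\leq p]$, and at no point of any $I_n$ is it below $-1$. Let $w(k)$ be the number of members of $[f\leq p]$ among the first $k$ members of $[g\leq p]$. The net gain on the corresponding $k$ intervals is at least $w(k)^2/2-k$, which tends to infinity. Hence, with a large enough initial capital, the proviso never interferes along $X$ and the martingale succeeds. This is a contradiction.
\end{proof}

\subsection{From computable bounds to online bounds}\label{su:online}
Let $A$ be c.e., and let $m(n)$ be the least $s$ with $A_s\uh n=A\uh n$. Fix a pairing function that is increasing in each argument. Then the numbers $z_n=\langle n,m(n)\rangle$ form an increasing $A$-computable sequence.

\begin{lem}\label{le:hat}
If $p$ is online in $A$, there is a total computable $\hat p$ such that $\hat p(z_n)=p(n)$ for all $n$, and $\hat p(\langle n,s\rangle)<\max\{m(n),1\}$ whenever $s\neq m(n)$.
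\end{lem}

\begin{proof}
Let $p(n)=\psi(A\uh n)$. On input $\langle n,s\rangle$ put $\sigma=A_s\uh n$. If $s>0$ and $A_{s-1}\uh n=\sigma$, output $0$. Otherwise find the least $t\geq s$ such that either $A_t\uh n\neq\sigma$ or $\psi(\sigma)$ converges within $t$ steps. Such a $t$ exists, because $\psi$ is defined on the prefixes of $A$. Output $0$ if $A_t\uh n\neq\sigma$, and $\psi(\sigma)$ otherwise.

The output is $p(n)$ if $s=m(n)$, and $0$ if $s>m(n)$. If $s<m(n)$ and the output is not $0$, then $A_t\uh n=\sigma\neq A\uh n$, so $\psi(\sigma)<t<m(n)$.
\end{proof}

\begin{lem}\label{le:two}
A c.e.\ set of densely high degree is unpaced.
\end{lem}

\begin{proof}
Define $g\leq_T A$ by $g(z_n)=1$, and $g(\langle n,s\rangle)=\max\{m(n),1\}$ for $s\neq m(n)$. Take $f$ for this $g$ as in Definition \ref{de:dh}, and let $f^*(n)=f(z_n)$. If $p$ is online in $A$, then Lemma \ref{le:hat} gives
\[
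[g\leq\hat p]=\{z_n\ |\ p(n)>0\}.
\]
If $p$ paced $f^*$, this set would be infinite and $[f\leq\hat p]$ would have density $1$ in it, contrary to the choice of $f$.
\end{proof}

\noindent
This proof only needs the lower density in Definition \ref{de:dh} to be less than $1$. So for c.e.\ degrees that weaker requirement defines the same class.

\subsection{Building the random real}\label{su:build}
Given a total function $f=\Phi^A$, define its \emph{checkpoints} as follows. Let $x_0=0$, and let $x_{i+1}$ be the least $x>x_i$ such that $\Phi^{A\uh x}(x_i)$ converges within $x$ steps. Then $x_i\geq i$, and
\begin{equation}\label{eq:check}
\parbox{10.5cm}{from $A\uh n$ we can compute the list of checkpoints $x_i\leq n$, and the value of $f$ at each of them except the last.}
\end{equation}

\begin{prop}\label{pr:build}
If $A$ is any unpaced set, then there is a real $Y$ with $A\leq_{tt}Y\leq_T A$ that has the property in Theorem \ref{th:main}(iv).
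\end{prop}

We code each bit of $A$ by repeating it throughout a long block of $Y$. We depart from this code only to make some martingale lose, and $f$ tells us how long to wait for the martingales to announce their bets. A martingale that keeps betting must sometimes outlast our wait. Each such occasion will give an online function many hits, while each bet that we catch in time will give it only one miss.

Fix $f\leq_T A$ that is paced by no function online in $A$. Let $(N_e)$ be an effective list of the partial computable martingales whose nonzero wagers are at least $1$, arranged by padding so that the initial capital of $N_e$ is at most $e$. By rescaling, it suffices to deal with these. Let $t_e(\sigma)\geq 1$ be the number of steps needed to compute $N_e$ on $\sigma$, $\sigma0$ and $\sigma1$, with $t_e(\sigma)=\infty$ if one of these is undefined. Put
\[
\ell_0=0,\qquad c_q=q2^{\ell_q}+1,\qquad \ell_{q+1}=\ell_q+2(q+1)c_q+1,
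\]
and call $[\ell_q,\ell_{q+1})$ \emph{block $q$}. Split the checkpoints of $f$ into consecutive runs $R_0<R_1<\cdots$ such that
\[
|R_j|=(q+1)(\ell_{q+1}+c_{q+1})\qquad\text{for $j$ in block $q$}.
\]
Let $T_j=\max\{f(x)\ |\ x\in R_j\}$.

\subsubsection*{Construction}
Suppose that $Y\uh j$ is defined and $j$ lies in block $q$. An index $e\leq q$ \emph{requires attention} at $j$ if
\begin{itemize}
\item $t_e(Y\uh j)<T_j$ and $N_e$ bets at $Y\uh j$, and
\item $e$ has received attention at fewer than $c_q$ earlier positions of block $q$.
\end{itemize}
If there is such an $e$, the least one \emph{receives attention}, and $Y(j)$ is the bit on which $N_e$ loses. Otherwise $Y(j)=A(q)$.

\subsubsection*{Verification}
Clearly $Y\leq_T A$. Attention is given at no more than $(q+1)c_q$ positions of block $q$, which is less than half of the block. So $A(q)$ is the majority bit of $Y$ on block $q$, and $A\leq_{tt}Y$. Moreover, by \eqref{eq:check},
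\begin{equation}\label{eq:know}
\parbox{10.5cm}{for $x\in R_j$, the string $A\uh x$ computes $j$, $Y\uh j$, the numbers $T_{j'}$ for $j'<j$, and the values $f(x')$ for $x'\in R_j$ with $x'<x$.}
\end{equation}

Towards a contradiction, let $e$ be least such that $N=N_e$ is defined along $Y$ and bets infinitely often along $Y$. Each smaller index receives attention only finitely often. Choose $q_0\geq e$ so that none of them does so in block $q_0$ or later. Write $t_j=t_e(Y\uh j)$, which is finite. Call a position $j$ \emph{slow} if $t_j\geq T_j$. Call it \emph{relevant} if it lies in a block $q\geq q_0$, $N$ bets at $j$, and no earlier position of this block at which $N$ bets is slow. We claim that
\begin{equation}\label{eq:lose}
\text{$N$ loses at least a dollar at each relevant position that is not slow.}
\end{equation}
Let $j$ be such a position, in block $q$. By induction, $N$ lost at least a dollar on each of its earlier bets in this block. It entered the block with capital at most $e2^{\ell_q}<c_q$, so there were fewer than $c_q$ such bets. Since $e$ receives attention only where $N$ bets, $e$ requires attention at $j$, and therefore receives it. This proves \eqref{eq:lose}.

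Suppose that $q\geq q_0$ and an interval $[\ell_q,j)$ contains no slow relevant position. Then every position of this interval at which $N$ bets is relevant and not slow. So \eqref{eq:lose} gives
\begin{equation}\label{eq:few}
\text{$N$ bets fewer than $c_q$ times in such an interval $[\ell_q,j)$.}
\end{equation}
In particular, there are infinitely many slow relevant positions. Each block contains at most one.

Now define
\[
p(x)=\begin{cases}
t_j & \text{if $x\in R_j$, $j$ is relevant, and $f(x')\leq t_j$ for all $x'\in R_j$ with $x'<x$;}\\
0&\text{otherwise.}
\end{cases}
\]
Whether $j$ is relevant depends only on the behavior of $N$ on $Y\uh j$, its prefixes and its two successors, and on the numbers $T_{j'}$ with $j'<j$. So $p$ is online in $A$ by \eqref{eq:know}. If $j$ is relevant and slow, every member of $R_j$ is a hit. If $j$ is relevant and not slow, $R_j$ contains exactly one miss. There are no other misses.

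Given a large $x$, let $j$ be the last slow relevant position with $R_j\subseteq[0,x]$, and say $j$ lies in block $q$. Then $[0,x]$ contains at least $(q+1)(\ell_{q+1}+c_{q+1})$ hits. Let $j^*\geq\ell_{q+1}$ be the next slow relevant position. The misses in $[0,x]$ come from distinct relevant positions below $j^*$. At most $\ell_{q+1}$ of these are below $\ell_{q+1}$, and by \eqref{eq:few} fewer than $c_{q+1}$ lie in $[\ell_{q+1},j^*)$. Hence the ratio of misses to hits in $[0,x]$ is at most $1/(q+1)$.

Since $q\to\infty$ as $x\to\infty$, the function $p$ paces $f$. This contradiction completes the proofs of Proposition \ref{pr:build} and Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:wagers}}
Suppose first that $\inf(V\setminus\{0\})>0$. A real as in Theorem \ref{th:main}(iv) is partial $V$-valued random. Conversely, a $V$-valued random is single-valued random, because we can multiply a single-valued martingale by a positive member of $V$. So Theorem \ref{th:main} applies.

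Now suppose that $\inf(V\setminus\{0\})=0$, and let $X$ have non-high c.e.\ degree. Take $(X_s)$ and $\mu$ as in Section \ref{su:one}. Compute $w_n\in V$ with $0<w_n\leq2^{-n}$, and consecutive intervals $I_n$ with $|I_n|\geq1/w_n$. By Martin's theorem there is a computable $p$ with $p(n)\geq\mu(\max I_n+1)$ for infinitely many $n$. Start with two dollars, and on $I_n$ bet $w_n$ on the successive bits of $X_{p(n)}$ until the first loss. At most $w_n$ is lost on $I_n$, so the capital always suffices. Along $X$, at least a dollar is won on infinitely many $I_n$. Hence $X$ is not $V$-valued random.

It remains to prove the following. It is stated without proof, for left-c.e.\ reals, in \cite[Section 3]{BDM}, and we include an argument for completeness. The observation that a real defeating all partial martingales can have very short descriptions goes back to Muchnik; see \cite{MSU}.

\begin{prop}
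Every high c.e.\ degree contains a partial computably random real.
\end{prop}

\begin{proof}
Let $A$ be c.e.\ and high, and let $D\leq_T A$ dominate all computable functions. By Lemma \ref{le:hat}, the function $f(n)=D(z_n)+1$ eventually exceeds every function that is online in $A$. Let $(x_j)$ be its checkpoints, and let $(M_e)$ list all partial computable martingales. Write $C$ for plain Kolmogorov complexity and $C_s$ for its approximation at stage $s$.

We define $Y$ bit by bit against a team of players. The following players join at position $2^q$.
\begin{itemize}
\item For each $e\leq q$, a \emph{copy} of $M_e$ joins with capital $4^{-q}$. At position $j$, suppose that $M_e$ converges on $Y\uh j$ and its two successors in fewer than $f(x_j)$ steps, and that $M_e(Y\uh j)>0$. Then the copy stakes the same fraction of its capital as $M_e$, on the same bit. The first time this condition fails, the copy stops for good.
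\item If $q$ enters $A$ at stage $s$, a \emph{tester} joins with capital $2^{-q}$. Let $U_q$ be the set of strings $\sigma$ of length $2^{q+1}$ with $C_s(\sigma)<2^{q-1}$. The tester divides its capital equally among the members of $U_q$ that extend $Y\uh 2^q$, if there are any, and bets accordingly up to length $2^{q+1}$.
\end{itemize}
Let $Y(j)$ be the least bit on which the total capital of the players who have joined does not increase. Then $Y\leq_T A$, and $Y\uh j$ can be computed from $A\uh x_j$. The total capital is bounded, since the initial capitals have a finite sum.

If $M_e$ succeeds on $Y$, then it is defined and positive along $Y$. Consider the function that sends $x_j$ to the running time of $M_e$ at position $j$, and vanishes elsewhere. It is online in $A$, so for large $q$ the copy of $M_e$ joining at $2^q$ never stops. Its capital is then unbounded, which is impossible. Hence $Y$ is partial computably random.

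Since $|U_q|\leq 2^{2^{q-1}}$, a tester reaches capital at least $2^{2^{q-1}-q}$ if $Y\uh2^{q+1}\in U_q$. So this happens for only finitely many $q\in A$. On the other hand, $Y\uh2^{q+1}$ can be computed from $A\uh(q+1)$ and the positions below $2^{q+1}$ at which the $O(q^2)$ copies stop. Thus $C(Y\uh 2^{q+1})=O(q^3)$. For large $q$, the oracle $Y$ can therefore find a stage $s$ with $C_s(Y\uh2^{q+1})<2^{q-1}$, and then $q\in A$ if and only if $q\in A_s$. So $A\leq_T Y$.
\end{proof}

\section{Computably enumerable degrees not containing integer-valued randoms}

In this section we prove Theorem \ref{th:above}(b) and Corollary \ref{co:complex}. By \eqref{eq:unpaced}, the former is a consequence of the following statement.

\begin{prop}\label{pr:neg}
From an index of a c.e.\ set $A$ we can compute an index of a c.e.\ set $B\geq_T A$ such that $B'\equiv_T A'$ and the following holds. If $A$ is not high, then for every $f\leq_T B$ there is a function $p$, online in $B$ and with infinite support, such that $f(n)\leq p(n)$ on the support of $p$.
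\end{prop}

\subsection{Promises and barriers}
In \cite[Section 5]{BDM}, a bet is made harmless by ensuring that any change in the set which spoils it happens far enough down to cancel it altogether. We use this idea in the following form.

A \emph{promise} is a pair $(v,u)$ with $v<u$. It asserts that if $B$ later changes below $u$, then $v$ will be enumerated into $B$. Thus the single bit $B(v)$ can certify a computation with use $u$. The promise is \emph{open} until $v$ enters $B$, and it \emph{covers} the numbers $y$ with $v<y<u$.

Keeping promises can cause a cascade of enumerations, which threatens the jump of $B$. We contain the cascades with barriers. At any moment of stage $s$, if $\Phi_i^B(i)$ converges within $s$ steps with the current $B$, the \emph{barrier} $r_i$ is the least number that is at least the use of this computation and is covered by no open promise. Otherwise $r_i$ is undefined. A promise of rank $k$ will have to avoid only $k$ barriers. Non-highness will infinitely often give it time to find $k+1$ disjoint places to choose from.

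\subsection{Construction}
Let $(\varphi_j)$ list the partial computable functions. Partition the odd numbers into infinite, uniformly computable sets $V_{e,j,k}$, where $e,j\leq k$. The triple $(e,j,k)$ is \emph{due} at the first stage $s\geq k$ such that $\varphi_j(k)$ converges within $s$ steps. Stage $s$ has two steps.

\smallskip
\textit{Step 1}: Enumerate $2x$ into $B$ for each $x$ that enters $A$ at stage $s$. Then, as long as there is an open promise $(v,u)$ such that some number below $u$ has entered $B$ during this stage, enumerate $v$.

\smallskip
\textit{Step 2}: Treat in turn the triples $(e,j,k)$ that are due. Call $v\in V_{e,j,k}$ \emph{available} if
\begin{itemize}
\item $v<s$ and $\Phi_e^B(v+1)$ converges within $s$ steps, and
\item with $u$ the larger of $v+1$ and the use of this computation, no currently defined barrier $r_i$ with $i<k$ satisfies $v<r_i<u$.
\end{itemize}
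If some $v$ is available, make the promise $(v,u)$ for the least one. This promise has \emph{rank} $k$.

\subsection{Verification}
The set $B$ is c.e., and $A$ is coded on its even numbers.

\begin{lem}
$B'\leq_T A'$.
\end{lem}

\begin{proof}
Given $i$, use $\emptyset'$ to find a stage $s_i$ after which no triple $(e,j,k)$ with $k\leq i$ is due. We claim that $\Phi_i^B(i)$ converges if and only if there is a stage $s\geq s_i$ such that
\begin{equation}\label{eq:cert}
\parbox{10.5cm}{$r_i$ is defined at the end of stage $s$, and no even number below this value enters $B$ after stage $s$.}
\end{equation}
The existence of such a stage is a $\Sigma^0_1(A)$ question, so the claim proves the lemma.

Suppose that $s\geq s_i$ satisfies \eqref{eq:cert}, with $r_i=r$. We show by induction that $B\uh r$ never changes again and that $r_i$ remains equal to $r$. In Step 1, the first number below $r$ to enter would have to be the $v$ of an open promise $(v,u)$, triggered by a number $y$ with $r\leq y<u$. This promise would cover $r$, which is impossible. So the computation survives. The promises that cover the numbers from its use up to $r-1$ have $v<r$, so they stay open. In Step 2 every new promise has rank greater than $i$, so it does not cover $r$. Hence $r_i=r$ persists, and $\Phi_i^B(i)$ converges.

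Conversely, suppose that $\Phi_i^B(i)$ converges with use $w$. Take $s\geq s_i$ by which this computation has appeared and $B\uh w$ has settled. Let $r$ be the value of $r_i$ at the end of stage $s$. Suppose that some number below $r$ enters $B$ after stage $s$, and let $y$ be the least one. Then $w\leq y<r$, so $y$ is covered by a promise $(v,u)$ that is open at the end of stage $s$. By the end of the stage at which $y$ enters, $v$ has entered too. Since $v<y$, this contradicts the choice of $y$. So $s$ satisfies \eqref{eq:cert}.
\end{proof}

Now assume that $A$ is not high, so that $B$ is not high either. Let $f=\Phi_e^B$ be total, and let $u(v)$ be the larger of $v+1$ and the true use of $\Phi_e^B(v+1)$. For $k\geq e$ and $j\leq k$, define $v_0<\dots<v_k$ in $V_{e,j,k}$ as follows: $v_0$ is the least member, and $v_{h+1}$ is the least member that is at least $u(v_h)$. The $k+1$ open intervals $(v_h,u(v_h))$ are pairwise disjoint.

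Let $F(k)$ be the least stage with the following properties for every $j\leq k$. It exceeds the corresponding $v_k$, and by this stage, for all $v\leq v_k$, the string $B\uh u(v)$ has settled and $\Phi_e^B(v+1)$ has converged. Then $F\leq_T B$. By Martin's theorem we may fix a total $\varphi_j$ such that $\varphi_j(k)\geq F(k)$ for infinitely many $k$.

Take such a $k\geq\max\{e,j\}$. The triple $(e,j,k)$ is due at a stage greater than $F(k)$, when the computations $\Phi_e^B(v+1)$ for $v\leq v_k$ are the true ones. At most $k$ barriers have to be avoided, so some $v_h$ is available. Thus a promise $(v,u(v))$ is made with $v\leq v_k$. At that moment $v\notin B$, since no other promise uses $V_{e,j,k}$. As $B\uh u(v)$ has settled, $v$ never enters $B$.

With $e$ and $j$ fixed as above, let $p(n)=t$ if some triple $(e,j,k)$ makes a promise $(n-1,u)$ at stage $t$ and $n-1\notin B$. Let $p(n)=0$ otherwise. The number $n-1$ determines $k$, and $\varphi_j$ is total, so we can decide whether such a promise is made. Hence $p$ is online in $B$. By the previous paragraph its support is infinite.

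Finally, if $p(n)=t>0$ then the corresponding promise stays open forever. So the computation $\Phi_e^B(n)$ seen at stage $t$ is the true one, and $f(n)<t$. This completes the proof of Proposition \ref{pr:neg}.

\subsection{Proof of Corollary \ref{co:complex}}
We use Theorem \ref{th:above}(a), which is proved independently in the next section. Applying the two parts of that theorem alternately, we get an infinite ascending chain of low c.e.\ degrees that alternately do and do not contain integer-valued randoms. Along an ascending chain, membership in an upward closed class is eventually constant. So the same is true for any finite Boolean combination of such classes, and the first assertion follows.

The degree of $W_e$ contains an integer-valued random if and only if there are two reductions witnessing $X\equiv_T W_e$ for some $X$ (a $\Pi^0_3$ condition), such that every total computable integer-valued martingale is bounded along $X$ (a $\Pi^0_4$ condition). So the index set is $\Sigma^0_5$. By a theorem of Schwarz, the index set of the high c.e.\ sets is $\Sigma^0_5$-complete; see \cite[Chapter XII]{Soare}. In Proposition \ref{pr:neg}, the degree of $B$ contains an integer-valued random if and only if $A$ is high. This gives the required reduction.

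\section{Jump preservation and permitting for integer-valued randoms}

In this section we prove Theorem \ref{th:above}(a) and Theorem \ref{th:below}. By Proposition \ref{pr:build}, it suffices in each case to build an unpaced c.e.\ set $B$, so no martingales appear.

\subsection{Making a c.e.\ set unpaced}
Partition the odd numbers into infinite, uniformly computable sets $C_n$ with $\min C_n\geq n$. To \emph{raise} $n$ is to enumerate into $B$ the least member of $C_n$ that is not yet in $B$. This does not change $B\uh n$. Let $f(n)$ be the last stage at which $n$ is raised, or $0$ if there is none. If each $n$ is raised only finitely often, then $f\leq_T B$.

Let $(\psi_e)$ list the partial computable functions on strings. At stage $s$, a number $n\leq|\sigma|$ is a \emph{visible point} of $\psi_e$ on $\sigma$ if $\psi_e(\sigma\uh n')$ converges within $s$ steps for all $n'\leq n$, and $\psi_e(\sigma\uh n)>0$. We index the visible points in increasing order from $0$, so the point of index $j$ is at least $j$. A point $n$ is \emph{beaten} if $n$ has been raised at a stage greater than $\psi_e(\sigma\uh n)$. Raising a visible point makes it beaten. We will ensure the following for each $e$.
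\begin{equation}\label{eq:goal}
\parbox{10.5cm}{If $n\mapsto\psi_e(B\uh n)$ is total with infinite support $n_0<n_1<\cdots$, then for infinitely many $i$ all of $n_i,\dots,n_{2i}$ are beaten.}
\end{equation}
For such an $i$, more than half of the first $2i+1$ points of the support are misses for $f$. So \eqref{eq:goal} makes $B$ unpaced.

\subsection{Proof of Theorem \ref{th:above}(a)}
Let $A\in\dg a$ be an infinite c.e.\ set, with a computable one-to-one enumeration $(a_s)$. We use the standard method of true stages; see \cite[Chapter VIII]{Soare}. Let
\[
\varepsilon_s=\min\{2a_t\ |\ t>s\}.
\]
This sequence is $A$-computable, nondecreasing and unbounded. Call $s$ \emph{true} if $2a_s<\varepsilon_s$. There are infinitely many true stages.

\subsubsection*{Construction}
At stage $s$, enumerate $2a_s$ into $B$ and let $\sigma_s$ be the current value of $B\uh2a_s$. Then run substages $k=0,\dots,s$. Each substage receives a \emph{restraint} $\rho$ from the previous one, and substage $0$ receives $0$.

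\smallskip
\textit{Case $k=2i$}: If $\Phi_i^{\sigma_s}(i)$ converges within $s$ steps with use $w$, pass on $\max\{\rho,k+1,w\}$. Otherwise pass on $\max\{\rho,k+1\}$.

\smallskip
\textit{Case $k=2\langle e,d\rangle+1$}: Consider the visible points of $\psi_e$ on $\sigma_s$ that have index at most $2\rho$. If one of them has index at least $\rho$ and is not beaten, raise the least such point and end the stage. Otherwise pass on the maximum of $\rho$, $k+1$ and the points considered.

\subsubsection*{Verification}
The restraint received by substage $k$ lies between $k$ and $\max\{k,2a_s\}$. A number raised at this substage is at least that restraint and at most $2a_s$. In particular, $n$ is raised at most once for each $e\leq n$ and each string of length $n$. So $f\leq_T B$, and clearly $A\leq_T B$.

Using $A'$, we recursively compute numbers $s_k$ and $\rho_k\geq k$ such that the following hold at every stage $s\geq s_k$.
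\begin{itemize}
\item[(1)] If substage $k$ is reached, it receives a restraint $\rho\geq\rho_k$, and if $\rho>\rho_k$ then $\rho>\varepsilon_s$.
\item[(2)] Any number raised before substage $k$ is greater than $\varepsilon_s$.
\end{itemize}
We start with $s_0=\rho_0=0$. Given $s_k$ and $\rho_k$, the bounds just noted and the definition of $\varepsilon_s$ have two consequences.
\begin{itemize}
\item[(3)] At a true stage $s\geq\max\{s_k,k\}$, substage $k$ is reached and receives $\rho_k$.
\item[(4)] Let $s\geq s_k$ and $y\leq\varepsilon_s$. Then $|\sigma_t|\geq y$ for all $t>s$. Once $\sigma_s$ is defined, $B\uh y$ can change only through a raise at a substage $k'\geq k$.
\end{itemize}

Suppose that $k=2i$. Ask $A'$ whether there is $s\geq s_k$ such that $\Phi_i^{\sigma_s}(i)$ converges within $s$ steps with use $w\leq\varepsilon_s$.

If so, fix such an $s$. While $B\uh w$ is unchanged this computation is seen, and the substages after $k$ receive restraints of at least $w$. By (4), $B\uh w$ never changes, so $\Phi_i^B(i)$ converges. Put $s_{k+1}=s$ and $\rho_{k+1}=\max\{\rho_k,k+1,w\}$.

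If not, then $\Phi_i^B(i)$ diverges, since a true computation would give a positive answer. Every computation seen at a stage $s\geq s_k$ has use greater than $\varepsilon_s$. Put $s_{k+1}=s_k$ and $\rho_{k+1}=\max\{\rho_k,k+1\}$. In both cases (1) and (2) hold for $k+1$, and $A'$ has decided whether $i\in B'$.

Suppose that $k=2\langle e,d\rangle+1$. We find points $n_0<n_1<\cdots$ and stages $s_k=t_0\leq t_1\leq\cdots$ such that, from stage $t_j$ on,
\begin{itemize}
\item $n_0,\dots,n_{j-1}$ are the first $j$ visible points, and $B$ does not change below any of them;
\item those among them with index at least $\rho_k$ are beaten.
\end{itemize}
Given $t_j$, stop if $j=2\rho_k+1$. Otherwise ask $A'$ whether there is a stage $s\geq t_j$ at which the visible point of index $j$ exists and is at most $\varepsilon_s$. If not, stop. If so, fix such an $s$ and call this point $n_j$.

We claim that $B\uh n_j$ never changes again. While it is unchanged, $n_j$ remains the visible point of index $j$. At a stage $t\geq s$, if substage $k$ receives $\rho>\rho_k$, then it can only raise numbers greater than $\varepsilon_t\geq n_j$. If it receives $\rho_k$, then it can only raise points of index at least $j$. Later substages receive restraints of at least $n_j$, because $j\leq2\rho_k\leq2\rho$. So the claim follows from (4). Now find a true stage $t>\max\{s,k\}$. By (3), if $j\geq\rho_k$ then $n_j$ is beaten by the end of stage $t$. Put $t_{j+1}=t+1$.

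Suppose that this search stops with $l$ points. Put $s_{k+1}=t_l$ and
\[
\rho_{k+1}=\max\{\rho_k,k+1,n_0,\dots,n_{l-1}\}.
\]
At a stage $s\geq s_{k+1}$, any restraint passed on by substage $k$ is at least $\rho_{k+1}$. If this substage receives $\rho>\rho_k$, then whatever it raises or passes on exceeds $\varepsilon_s$. If it receives $\rho_k$, then it raises none of $n_0,\dots,n_{l-1}$, and every other point it considers exceeds $\varepsilon_s$, by the way the search stopped. Hence (1) and (2) hold for $k+1$.

This completes the recursion, and shows that $B'\leq_T A'$. If $n\mapsto\psi_e(B\uh n)$ is total with infinite support, then every question in the search for $k=2\langle e,d\rangle+1$ has a positive answer. So the points with indices $\rho_k,\dots,2\rho_k$ are beaten. Since $\rho_k\geq k$ and $d$ is arbitrary, \eqref{eq:goal} holds.

\subsection{Proof of Theorem \ref{th:below}}
We use multiple permitting, a method due to Downey, Jockusch and Stob \cite{DJS1}. Let $\dg a$ be c.e.\ and array noncomputable. For a set $E$ write $E_i=\{s\ |\ \langle i,s\rangle\in E\}$.

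Let $h(i)$ be the largest number that is among the first $2^{2i+1}$ numbers enumerated into $(W_e)_i$ for some $e\leq i$, or $0$ if there is none. The natural approximation to $h(i)$ changes at most $(i+1)2^{2i+1}$ times, so $h\leq_{wtt}\emptyset'$. Choose an $\dg a$-computable $g$ with $g(i)>h(i)$ for infinitely many $i$. Then
\begin{equation}\label{eq:permit}
\parbox{10.5cm}{if $E$ is c.e.\ and $|E_i|\leq2^{2i+1}$ for all $i$, then for infinitely many $i$ the number $g(i)$ exceeds every member of $E_i$.}
\end{equation}
As $\dg a$ is c.e., $g$ has a computable approximation $(g_s)$ with an $\dg a$-computable modulus. We may assume that $g_s(i)\leq s$. Say that $i$ is \emph{permitted} at stage $s>0$ if $g_s(i)\neq g_{s-1}(i)$. If $g(i)>0$, then $i$ is permitted at some stage $s\geq g(i)$.

We meet the following requirements, where a smaller subscript means stronger priority.
\begin{description}
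\item[$P_k$, for $k=2i$] If $\Phi_i^B(i)[s]$ converges at infinitely many stages, then $\Phi_i^B(i)$ converges.
\item[$P_k$, for $k=2\langle e,d\rangle+1$] Under the hypothesis of \eqref{eq:goal}, there is $i\geq k$ such that all of $n_i,\dots,n_{2i}$ are beaten.
\end{description}
An odd requirement $P_k$ has a \emph{threshold} $b$, initially $k$. It also has a \emph{list} $n_0<\dots<n_{l-1}$, initially empty, which records the first $l$ visible points of $\psi_e$ along the current $B$. It is \emph{finished} if for some $i\geq b$ with $2i<l$ all of $n_i,\dots,n_{2i}$ are beaten. Initializing it at stage $s$ empties the list and resets $b$ to $\max\{k,s+1\}$.

\subsubsection*{Construction}
At stage $s$, the requirement $P_{2i}$ requires attention if $\Phi_i^B(i)[s]$ converges and $P_{2i}$ has not acted since it was last initialized. An odd requirement requires attention if it is not finished and one of the following holds.
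\begin{itemize}
\item[(a)] For some $j$ with $b\leq j<l$, the entry $n_j$ is not beaten and some $i\leq j$ is permitted at stage $s$.
\item[(b)] There are more than $l$ visible points of $\psi_e$ on $B\uh s$.
\end{itemize}
The strongest $P_k$ with $k\leq s$ that requires attention, if there is one, acts. It initializes all weaker requirements. If $k$ is odd and (a) holds, it also raises $n_j$ for the least applicable $j$ and erases the entries after $n_j$. If $k$ is odd and only (b) holds, it appends the next visible point to its list.

\subsubsection*{Verification}
The lists remain correct. Indeed, raising $n_j$ preserves $B\uh n_j$, and a requirement only raises numbers that are at least its threshold. A number $n$ is raised only at stages when some $i\leq n$ is permitted. So each $n$ is raised finitely often, and $B$ is $\dg a$-computable.

We show by induction that each $P_k$ acts only finitely often. This is clear for even $k$. Let $k$ be odd, and consider only the stages after $P_k$ is initialized for the last time. Suppose that it acts infinitely often. Then it is never finished, since once finished it would remain so.

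The requirement raises each appended entry at most once, and an entry is erased only when an earlier one is raised. By induction on $j$, an entry with index $j$ is therefore appended at most $2^j$ times. It follows that the length of the list tends to infinity. Let $E_i$ be the set of stages at which an entry with index at most $2i$ is appended. These sets are nonempty and uniformly c.e., and $|E_i|<2^{2i+1}$. By \eqref{eq:permit} there is $i\geq b$ with $g(i)>\max E_i$. So $i$ is permitted at some stage $s>\max E_i$.

At the start of stage $s$ the entries $n_0,\dots,n_{2i}$ are on the list, and they are never erased afterwards. As $P_k$ is not finished, one of $n_i,\dots,n_{2i}$ is not beaten. So $P_k$ acts by clause (a), on an entry with index at most $2i$. Since $n_{2i}$ is not erased, the entry raised is $n_{2i}$ itself. By the choice of the least applicable index, $n_i,\dots,n_{2i-1}$ were already beaten. Thus $P_k$ becomes finished, which is a contradiction.

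Hence all requirements act finitely often. The even requirements are met in the usual way, so $B$ is low. Suppose that $k$ is odd and the hypothesis of $P_k$ holds. Then $P_k$ is eventually finished, since otherwise clause (b) would make it act again. Its final list is correct for $B$, so it is met. This gives \eqref{eq:goal} and completes the proof of Theorem \ref{th:below}.

\end{document}
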